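\documentclass{amsart}
\usepackage{amssymb}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\epsi{\varepsilon}
\def\Op{\operatorname{Op}}
\def\supp{\operatorname{supp}}
\def\Hp{H_{\mathrm{per}}}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem*{Con}{Condition}
\numberwithin{equation}{section}
\begin{document}
\title[Semiclassical Limit with Arbitrary Band Crossings]{Semiclassical Limit for Bloch Electrons with Arbitrary Band Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study $H=\frac12(-i\nabla-A(q))^2+V(x)+W(q)$, $q=r_0+\epsi x$, with $V$ periodic and with no assumption on the Bloch bands. For almost every initial position $r_0$, and for every $r_0$ in one dimension, the position operator and the semiclassical observables converge strongly as $\epsi\to0$, in all bands and for all macroscopic times. The limit is given by the semiclassical flow on the analytically continued bands. The exceptional set cannot be dropped: in two dimensions we construct $V$ and $W\in C_c^\infty$, with $A=0$, for which the position operator has no strong limit.
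\end{abstract}
\maketitle

\section{Introduction}

The standard model for a crystal electron in weak external fields assigns to each energy band $E$ the equations
\begin{equation}\label{sc}
\dot r=\nabla E(\kappa),\qquad \dot\kappa=-\nabla W(r)+B(r)\dot r .
\end{equation}
Here $r$ is the position, $\kappa$ the kinetic quasimomentum, and $B_{ij}=\partial_iA_j-\partial_jA_i$ the magnetic field. The model is used for all bands, although bands cross and symmetry often forces them to. We determine to what extent this practice follows from the Schr\"odinger equation.

On $L^2(\R^d)$ let $p=-i\nabla_x$ and
\begin{equation}\label{H}
H=\tfrac12\big(p-A(q)\big)^2+V(x)+W(q),\qquad q=r_0+\epsi x .
\end{equation}
The potential $V$ is periodic and $q$ is the macroscopic position. As $\epsi\to0$, a fixed wave function is concentrated at $q=r_0$. We measure time on the macroscopic scale and write
\[
U(t)=e^{-itH/\epsi},\qquad q(t)=U(-t)\,q\,U(t).
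\]

H\"overmann, Spohn and Teufel \cite{HST} proved, for $A=0$, that $q(t)$ converges strongly on the subspace of the isolated bands, with a limit given by \eqref{sc}. They singled out band crossings as the remaining difficulty. Later work has followed three lines.

The first keeps a gap condition. Wigner measures are treated in \cite{BMP}. Space-adiabatic theory \cite{PST,TP} includes magnetic fields, gives error bounds, and yields the corrections of order $\epsi$. A finite family of bands which is separated from the others is described by an effective Hamiltonian \cite{PST,CHP}, but the derivation of \eqref{sc} requires a single isolated band.

The second line studies crossings of a prescribed type. Conical crossings in model systems are analysed in \cite{Hag,FG}. Wave packets which pass transversally through a crossing of two smooth eigenvalues are treated in \cite{WW} for one-dimensional crystals and in \cite{FLR} for systems. Degenerate crossings of smooth eigenvalues of matrix potentials are considered in \cite{DFJ}.

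The third line allows crossings of Bloch bands in other regimes, namely without external fields \cite{GMMP}, or in the effective mass scaling under hypotheses on the crossing set \cite{CFM}.

We know of no derivation of \eqref{sc} for all bands of a general crystal in external fields. We give one here, with no condition on gaps, multiplicities or the type of the crossings. It holds for almost every $r_0$, for every $r_0$ if $d=1$, and in the setting of \cite{HST} for generic $W$. It also covers all initial data with absolutely continuous band Wigner measure. One would like to have the result for every $r_0$ and every $W$. We prove that this is false for $d\ge2$.

Sections \ref{per} and \ref{main} introduce the continued bands and state the results. Section \ref{dist} discusses semiclassical distributions. The positive results are proved in Sections \ref{flow}--\ref{obs}, and the counterexample is constructed in Sections \ref{lens} and \ref{fail}. Section \ref{out} lists what remains open.

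\section{Periodic Schr\"odinger operators}\label{per}

\begin{Con}[$\mathrm{C_{per}}$]
$V$ is real, periodic with respect to a lattice $\Gamma\subset\R^d$, and infinitesimally operator bounded with respect to $-\Delta$.
\end{Con}

Let $\Gamma^*$ be the dual lattice, $\T=\R^d/\Gamma$ and $\T^*=\R^d/\Gamma^*$. We identify $\psi\in L^2(\R^d)$ with its Bloch--Floquet transform
\[
\psi(k)(y)=\sum_{\gamma\in\Gamma}e^{-ik\cdot(y+\gamma)}\psi(y+\gamma).
\]
It takes values in $L^2(\T)$ and satisfies $\psi(k+\gamma^*)=e^{-i\gamma^*\cdot y}\psi(k)$. Operator valued functions of $k$ which respect this rule are called \emph{equivariant}. In this representation $x=i\nabla_k$ and $p=D_y+k$, and $\Hp=\frac12p^2+V$ acts fibrewise as
\[
\Hp(k)=\tfrac12(D_y+k)^2+V .
\]
This is an analytic family with domain $H^2(\T)$ and compact resolvent \cite{Kato}.

Eigenvalues ordered by size have kinks at crossings, so we use analytic continuation instead. A \emph{branch} over a connected open set $O$ is a real analytic pair $(E(k),P(k))$, where $P(k)\ne0$ is an orthogonal projection with $\Hp(k)P(k)=E(k)P(k)$. We require that $P(k)$ be the full eigenprojection for a dense set of $k\in O$. Distinct branches over $O$ have orthogonal projections.

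Let $\B$ be the set of germs of branches modulo $\Gamma^*$. A germ $\beta$ has a base point $\kappa(\beta)\in\T^*$, an energy $E(\beta)$ and a projection $P(\beta)$. The branches serve as charts and make $\B$ a second countable Hausdorff manifold, and $\kappa:\B\to\T^*$ is a local diffeomorphism. We lift the normalized Lebesgue measure to a measure $d\beta$. By orthogonality, the number of germs over $k$ with $E\le\Lambda$ is bounded uniformly in $k$. From $\nabla E\,P=P(D_y+k)P$ we get
\begin{equation}\label{vel}
|\nabla E|^2\le C(1+|E|).
\end{equation}

The \emph{crossing set} $\Sigma\subset\B$ consists of the germs for which $P(\beta)$ is not the full eigenprojection. Locally it is the zero set of an analytic function which does not vanish identically. Hence it is closed and null, and it is discrete if $d=1$.

An eigenvalue $E_0$ of $\Hp(k_0)$ is \emph{regular} if, near $k_0$, the Riesz projection of the eigenvalues emanating from $E_0$ is a sum of projections of branches. A conical point, for example, is not regular. Let $S_\Lambda\subset\T^*$ be the compact set of $k_0$ at which some eigenvalue $E_0\le\Lambda$ is not regular. The next lemma is Rellich's argument with parameters. Finer results of this kind are in \cite{KP}.

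\begin{Lem}\label{rellich}
$S_\Lambda$ has $(d-1)$-dimensional Hausdorff measure zero. In particular it is empty if $d=1$.
\end{Lem}
\begin{proof}
Call a set negligible if this measure vanishes on it. Using Riesz projections we reduce locally to an analytic family $M(k)$ of Hermitian $n\times n$ matrices. Let $S(M)$ be the set of points near which $M$ has no analytic spectral decomposition $\sum E_jP_j$. We show by induction on $n$ that $S(M)$ is negligible.

We may assume that the domain is connected and that $M$ is traceless and not identically zero. Near a point where $M\ne0$ there are at least two distinct eigenvalues, so $M$ splits analytically into smaller blocks. Thus $S(M)\cap\{M\ne0\}$ is negligible.

At each zero of $M$, some derivative of the real or imaginary part of an entry vanishes with nonzero gradient. So $\{M=0\}$ is covered by countably many connected analytic hypersurfaces $Y=\{s=0\}$, with $s$ a local coordinate. Near $Y$ write $M=s^jM_1$, where $j\ge0$ and $M_1$ does not vanish identically on $Y$. Then $S(M)\subset S(M_1)$, and $M_1$ is traceless. The set $S(M_1)\cap\{M_1\ne0\}$ is negligible by the previous step. So is $Y\cap\{M_1=0\}$, as a proper analytic subset of $Y$.
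\end{proof}

In particular $\sum_{\kappa(\beta)=k}P(\beta)=1$ for almost every $k$. A measurable function $f$ on $\B$ therefore defines an operator $[f]$, and a vector $\psi$ defines a measure $\mu_\psi$ of mass $\|\psi\|^2$, through
\[
([f]\psi)(k)=\sum_{\kappa(\beta)=k}f(\beta)P(\beta)\psi(k),\qquad
\mu_\psi(d\beta)=\|P(\beta)\psi(\kappa(\beta))\|^2\,d\beta .
\]

\section{Main results}\label{main}

We assume $(\mathrm{C_{per}})$ throughout, together with
\begin{Con}[$\mathrm{C_{ex}}$]
$W$ and the components of $A$ are real and belong to $C_b^\infty(\R^d)$, the smooth functions with all derivatives bounded.
\end{Con}
\noindent We fix the gauge by $A(r_0)=0$, which does not affect \eqref{sc}.

The classical phase space is $\M=\R^d\times\B$. In the canonical coordinates $r$ and $k=\kappa+A(r)$, the equations \eqref{sc} are Hamilton's equations for $h=E+W$. They define a smooth measure preserving flow $\Phi^t$ on $\M$, which need not be complete. Put $F=(\nabla W,B)$ and
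\[
\Sigma'=\{(r,\beta)\in\M:\ \beta\in\Sigma,\ F(r)\ne0\}.
\]
A point $z\in\M$ is \emph{good on an interval} $I\ni0$ if $\Phi^tz$ exists for all $t\in I$ and lies outside $\Sigma'$ for almost all $t\in I$. It is \emph{good} if this holds for $I=\R$. A good trajectory may meet crossings infinitely often and to any order of tangency.

Let $r_t(\beta)$ and $k_t(\beta)$ be the canonical coordinates of $\Phi^t(r_0,\beta)$. Let $\mathcal H(r_0)$ be the closed subspace of those $\psi$ for which $(r_0,\beta)$ is good for $\mu_\psi$-almost every $\beta$. It always contains the isolated bands. For $a\in C_b^\infty(\R^d\times\T^*)$ we denote by $a^{\rm W}$ the Weyl quantized operator $a(q,p)$.

\begin{The}\label{T1}
For all $t\in\R$, $\psi\in\mathcal H(r_0)$ and $a\in C_b^\infty(\R^d\times\T^*)$,
\[
\lim_{\epsi\to0}U(-t)\,a^{\rm W}\,U(t)\psi=[a(r_t,k_t)]\psi
\]
in norm. If in addition $\psi\in H^1\cap D(|x|)$, then $\lim_{\epsi\to0}q(t)\psi=[r_t]\psi$ in norm.
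\end{The}

\begin{The}\label{T2}
Almost every point of $\M$ is good. Moreover, $\mathcal H(r_0)$ is all of $L^2(\R^d)$
\begin{enumerate}
\item[(i)] for almost every $r_0$;
\item[(ii)] for every $r_0$, if $d=1$;
\item[(iii)] for $r_0=0$, $A=0$, and all $W$ in a dense $G_\delta$ subset of the real Schwartz space.
\end{enumerate}
\end{The}

Theorem \ref{T1} will follow from a statement about $\epsi$-dependent data. For $a\in C_c^\infty(\M)$ let $a^\epsi$ be the Weyl quantization (see Section \ref{dist}) of
\[
\hat a(r,k)=\sum_{\kappa(\beta)=k-A(r)}a(r,\beta)P(\beta).
\]
A bounded family $\psi^\epsi$, indexed by a sequence $\epsi\to0$, has the \emph{band Wigner measure} $\mu$ if $\langle\psi^\epsi,a^\epsi\psi^\epsi\rangle\to\int a\,d\mu$ for all such $a$. We say that $\mu$ has \emph{full mass} if $\|\psi^\epsi\|^2\to\mu(\M)$.

\begin{The}\label{T3}
Let $\psi^\epsi$ have a band Wigner measure $\mu_0$ of full mass, and let $\mu_0$-almost every point be good on the closed interval between $0$ and $t$. Then $U(t)\psi^\epsi$ has the band Wigner measure $\Phi^t_*\mu_0$.
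\end{The}

Our last theorem shows that the qualifications in Theorem \ref{T2} are needed, however one chooses to continue the classical trajectories.

\begin{The}\label{T4}
Let $d=2$, $A=0$, $r_0=0$ and
\begin{equation}\label{V}
V(x)=2\lambda\cos x_1+4\lambda\sin x_1\cos x_2
\end{equation}
with $\lambda>0$ small. There are $W\in C_c^\infty(\R^2)$, $\psi\in\mathcal S(\R^2)$ and $t>0$ such that $q(t)\psi$ does not converge in $L^2$ as $\epsi\to0$.
\end{The}

Adding variables on which $V$ and $W$ do not depend gives a counterexample satisfying $(\mathrm{C_{ex}})$ in every dimension $d\ge2$.

\section{Semiclassical distributions}\label{dist}

A \emph{symbol} is a smooth equivariant function $b(r,k)$ with values in the bounded operators on $L^2(\T)$ and with bounded derivatives. Let $\Op(b)$ be its Weyl quantization, in which $r$ is replaced by $q=r_0+i\epsi\nabla_k$. If $b=\int e^{i\rho\cdot r}\tilde b(\rho,k)\,d\rho$ has compact support in $r$, then
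\begin{equation}\label{op}
\Op(b)=\int e^{i\rho\cdot q/2}\,\tilde b(\rho,\cdot)\,e^{i\rho\cdot q/2}\,d\rho .
\end{equation}
Thus $a^\epsi=\Op(\hat a)$, and $a^{\rm W}=\Op(a)$ for scalar periodic $a$. The Hamiltonian $H$ is the quantization of $H_0=\Hp(k-A(r))+W(r)$.

We use the following facts from the calculus of equivariant symbols \cite{PST}, \cite[Appendix B]{Teu}. The norm of $\Op(b)$ is bounded uniformly in $\epsi$, and
\begin{equation}\label{prod}
\Op(b)^*=\Op(b^*),\qquad \Op(b_1)\Op(b_2)=\Op(b_1b_2)+O(\epsi).
\end{equation}
Call $b$ \emph{admissible} if it has compact support in $r$ and both $b$ and $b^*$ are smooth with values in $B(L^2(\T),H^2(\T))$. For admissible $b$,
\begin{equation}\label{comm}
\frac i\epsi[H,\Op(b)]=\Op\Big(\frac i\epsi[H_0,b]+\mathcal Db\Big)+O(\epsi),\qquad
\mathcal Db=\tfrac12\big(\{H_0,b\}-\{b,H_0\}\big),
\end{equation}
where $\{f,g\}=\nabla_kf\cdot\nabla_rg-\nabla_rf\cdot\nabla_kg$. Differentiating $\epsi\,U(-s)\Op(b_s)U(s)$ gives, for a smooth family of admissible symbols,
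\begin{equation}\label{negl}
\int_0^tU(-s)\Op\big(i[H_0,b_s]\big)U(s)\,ds=O(\epsi).
\end{equation}
This is the commutator device of adiabatic theory, as in \cite{AE,HST}.

The symbols $\hat a$ are admissible and commute with $H_0$, and $a\mapsto\hat a$ is a $*$-homomorphism. By \eqref{prod} and the usual compactness argument \cite{GMMP}, every bounded family has a subsequence with a band Wigner measure $\mu$. This measure is positive and has mass at most $\liminf\|\psi^\epsi\|^2$. Moreover, for real $\chi\in C_c^\infty(\M)$,
\[
\|\psi^\epsi-\chi^\epsi\psi^\epsi\|^2=\|\psi^\epsi\|^2-\int(2\chi-\chi^2)\,d\mu+o(1).
\]
If $\mu$ has full mass, we let $\chi\uparrow1$ and find
\begin{equation}\label{scalar}
\langle\psi^\epsi,a^{\rm W}\psi^\epsi\rangle\to\int a\big(r,\kappa+A(r)\big)\,d\mu,\qquad a\in C_b^\infty(\R^d\times\T^*).
\end{equation}

Since $e^{i\rho\cdot q}\to e^{i\rho\cdot r_0}$ strongly, \eqref{op} shows that a fixed vector $\psi$ has the band Wigner measure $\delta_{r_0}\otimes\mu_\psi$, which has full mass. For $\psi\in\mathcal H(r_0)$, Theorem \ref{T3} then says that the macroscopic position distribution at time $t$ tends to the image of $\mu_\psi$ under $r_t$. Theorems \ref{T2} and \ref{T3} also show that every absolutely continuous band Wigner measure of full mass is transported by $\Phi^t$ for all times, with no exceptions. The almost everywhere point of view appears for scalar rough potentials in \cite{AFFGP}.

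\section{The classical flow}\label{flow}

\begin{proof}[Proof of Theorem \ref{T2}]
Consider initial points with $|r|\le L$ and $E\le L$, and times $0\le t\le T$. By energy conservation and \eqref{vel}, the trajectories satisfy $|r|\le L'$, $E\le\Lambda$ and $|\dot\kappa|\le c$ as long as they exist. If a trajectory ceases to exist at $t_*\le T$, then $(\kappa(t),E(t))$ has a limit $(k_0,E_0)$ as $t\uparrow t_*$. If $E_0$ were regular, the trajectory would remain in a compact part of finitely many branches and could be continued. Hence $k_0\in S_\Lambda$.

We now use a covering argument of Aizenman \cite{Aiz}. Fix $\delta>0$. By Lemma \ref{rellich}, $S_\Lambda$ can be covered by balls of radii $\rho_i<c\delta$ with $\sum\rho_i^{d-1}$ arbitrarily small. Let $N_i$ be the set of initial points with $\delta\le t_*\le T$ and $k_0$ in the $i$-th ball. Their trajectories spend a time at least $\rho_i/c$ over the doubled ball. The part of $\{|r|\le L',E\le\Lambda\}$ over that ball has measure at most $C\rho_i^d$. Since the flow preserves the measure,
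\[
|N_i|\,\rho_i/c\le CT\rho_i^d .
\]
Summing over $i$, and treating negative times in the same way, we see that almost every trajectory exists for all times. As $\Sigma$ is null, Fubini's theorem shows that almost every trajectory spends zero time over $\Sigma$. So almost every point is good, and (i) follows by Fubini's theorem again.

If $d=1$, then $S_\Lambda$ is empty, $\Sigma$ is discrete, and $\dot\kappa=-W'(r)\ne0$ on $\Sigma'$. All trajectories are therefore complete and meet $\Sigma'$ only at isolated times. This proves (ii).

For (iii), let $G_n(W)$ be the set of $\beta$ whose trajectory from $(0,\beta)$ exists on $[-n,n]$ and spends there a time less than $1/n$ over $\Sigma$. Since $\Sigma$ is closed, this condition is open in $(W,\beta)$. Let $m$ be a finite measure equivalent to $d\beta$. By Fatou's lemma the set
\[
\mathcal O_n=\{W:\ m(\B\setminus G_n(W))<2^{-n}\}
\]
is open. By the preceding argument it contains almost every translate of any given $W$, so it is dense. For $W\in\bigcap_n\mathcal O_n$, the Borel--Cantelli lemma shows that $(0,\beta)$ is good for almost every $\beta$.
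\end{proof}

\section{Transport of band Wigner measures}\label{transport}

We first isolate the part of the interband coupling which cannot be removed at a crossing. The point is that it contains no derivative of the observable.

\begin{Lem}\label{alg}
Let $(E,P)$ be a branch and $Q=1-P$. There is a smooth function $C=QCP$ of the form $\sum_jF_j(r)C_j(\kappa)$ such that, for every $a\in C_c^\infty(\M)$ supported in this chart,
\[
\mathcal D\hat a=\{h,a\}P+a(C+C^*)+i[H_0,b_a]
\]
with $b_a$ admissible. If $A=0$, then $C+C^*=-\nabla W\cdot\nabla P$.
\end{Lem}
\begin{proof}
Write $H_0=h+N$, where $N=\Hp(\kappa)-E(\kappa)$. Then $[H_0,\cdot]=[N,\cdot]$ and $NP=PN=0$. For any derivative $\partial$ we have $(\partial N)P=-N\partial P$, $P\partial N=-(\partial P)N$ and $P(\partial P)P=Q(\partial P)Q=0$. With $T=\frac12(\{N,P\}-\{P,N\})=T^*$,
\[
\mathcal D(aP)=\{h,a\}P+a\{h,P\}+aT+\tfrac12\big(\{N,a\}P+P\{N,a\}\big).
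\]
The above rules give
\begin{gather*}
\{N,a\}P=-\big[N,\{P,a\}P\big],\qquad P\{N,a\}=\big[N,P\{P,a\}\big],\\
PTP=0,\qquad QTQ=-\tfrac12\big[N,Q\{P,P\}Q\big].
\end{gather*}
The identity follows with $C=Q(\{h,P\}+T)P$. The symbol $b_a$ is admissible because $P$ is smooth with values in $B(L^2,H^2)$. Finally, $\{W,P\}=-\nabla W\cdot\nabla P$, and $\{f,g\}=-\sum B_{ij}\,\partial_if\,\partial_jg$ for functions of $\kappa$. So $C$ is linear in $F$.
\end{proof}

Let $\psi^\epsi$ be bounded and $\psi^\epsi_s=U(s)\psi^\epsi$. By \eqref{comm}, $\langle\psi^\epsi_s,a^\epsi\psi^\epsi_s\rangle$ is Lipschitz in $s$ uniformly in $\epsi$. Along a subsequence, $\psi^\epsi_s$ therefore has a band Wigner measure $\mu_s$ for every $s$, and $\mu_s$ is weakly continuous in $s$.

\begin{Lem}\label{ineq}
For each compact $K\subset\M$ there is a constant $c$ such that, for all $t\ge0$ and every smooth family $a_s$ of real functions supported in $K$,
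\[
\Big|\int a_t\,d\mu_t-\int a_0\,d\mu_0-\int_0^t\!\!\int(\partial_sa_s+\{h,a_s\})\,d\mu_s\,ds\Big|
\le c\int_0^t\Big(\int_{\Sigma'}a_s^2\,d\mu_s\Big)^{1/2}ds .
\]
\end{Lem}
\begin{proof}
A partition of unity depending only on $K$ reduces us to one chart. By \eqref{comm}, \eqref{negl} and Lemma \ref{alg}, the left side is the absolute value of the limit of
\[
2\operatorname{Re}\int_0^t\langle\psi^\epsi_s,\Op(a_sC)\psi^\epsi_s\rangle\,ds .
\]
Let $0\le\chi\le1$ be smooth and equal to one near $\R^d\times\Sigma$. Away from $\Sigma$ the reduced resolvent $N^{-1}Q$ is smooth, and
\[
(1-\chi)a_sC=\big[H_0,(1-\chi)a_sN^{-1}QC\big].
\]
This part does not contribute, by \eqref{negl}. Since $C_j=C_jP$, \eqref{prod} gives
\[
\|\Op(\chi a_sC)\psi^\epsi_s\|\le c'\sum_j\|(\chi a_sF_j)^\epsi\psi^\epsi_s\|+O(\epsi),
\]
with $c'$ independent of $a_s$ and $\chi$. The $j$-th term tends to $(\int\chi^2a_s^2F_j^2\,d\mu_s)^{1/2}$. Now let $\chi$ decrease to the indicator function of $\R^d\times\Sigma$.
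\end{proof}

It remains to show that no mass is trapped at the crossings.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $t>0$; negative times are treated in the same way. Let $\Omega$ be the open set of points whose trajectory exists on $[0,t]$. For $0\le s\le t$ define on $\Omega$
\[
\nu_s(K)=\mu_s(\Phi^sK),\qquad \bar\nu=\int_0^t\nu_s\,ds,\qquad X_s=\{z:\ \Phi^sz\in\Sigma'\}.
\]
Apply Lemma \ref{ineq} to $a_s=a\circ\Phi^{-s}$, with $a$ smooth and supported in an open set $\Omega_0\Subset\Omega$. The resulting inequality contains no derivatives of $a$, so it extends to bounded Borel functions on $\Omega_0$. Thus, for Borel sets $K\subset\Omega_0$ and $0\le t'\le t$,
\begin{equation}\label{key}
|\nu_{t'}(K)-\nu_0(K)|\le c\int_0^{t'}\nu_s(K\cap X_s)^{1/2}\,ds .
\end{equation}
If $\bar\nu(K)=0$, the right side vanishes. Then $\nu_{t'}(K)$ is constant in $t'$, and the constant must be zero. Hence on $\Omega_0$ \emph{every} $\nu_s$ is absolutely continuous with respect to the single measure $\bar\nu$.

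Now let $K\subset\Omega_0$ consist of points which are good on $[0,t]$. Each of them lies in $X_s$ only for a null set of $s$. By Fubini's theorem $\bar\nu(K\cap X_s)=0$ for almost every $s$, and hence $\nu_s(K\cap X_s)=0$ for almost every $s$. So \eqref{key} gives $\mu_t(\Phi^tK)=\mu_0(K)$.

Exhausting $\Omega$, we obtain $\mu_t\ge\Phi^t_*\mu_0$. Since $\mu_t(\M)\le\lim\|\psi^\epsi\|^2=\mu_0(\M)$, equality holds. In particular the limit does not depend on the subsequence.
\end{proof}

\section{Convergence of the observables and of the position operator}\label{obs}

Let $p_A=p-A(q)$. By our conditions, $U(t)$ is bounded on $H^1$ and on $H^2$ uniformly in $t$ and $\epsi\le1$. For real $g\in C_b^\infty$ we have $\frac i\epsi[H,g(q)]=\nabla g(q)\cdot p_A+O(\epsi)$. An integration by parts gives
\begin{equation}\label{interp}
\|g(q)p_A\phi\|^2\le C\|g\|_\infty\|g(q)\phi\|\,\|\phi\|_{H^2}+O(\epsi)\|\phi\|_{H^1}^2 .
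\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $a(t)=U(-t)a^{\rm W}U(t)$ and $R=[a(r_t,k_t)]$, an operator which preserves $\mathcal H(r_0)$. By Theorem \ref{T3} and \eqref{scalar}, $\langle\psi,a(t)\psi\rangle\to\langle\psi,R\psi\rangle$ for all $\psi\in\mathcal H(r_0)$. Polarization gives $\langle R\psi,a(t)\psi\rangle\to\|R\psi\|^2$. The same result for $|a|^2$, together with \eqref{prod}, gives $\|a(t)\psi\|^2\to\|R\psi\|^2$. Hence $a(t)\psi\to R\psi$.

For $\psi\in H^1\cap D(|x|)$ we have
\begin{equation}\label{heis}
q(t)\psi=q\psi+\Delta(t)\psi,\qquad \Delta(t)=\int_0^tU(-s)\,p_A\,U(s)\,ds,
\end{equation}
and $q\psi\to r_0\psi$. Both $\Delta(t)$ and, by \eqref{vel}, $[r_t-r_0]$ are bounded from $H^1\cap\mathcal H(r_0)$ to $L^2$, uniformly in $\epsi$. The spectral projections of $\Hp$ preserve $\mathcal H(r_0)$. It is therefore enough to prove $\Delta(t)\psi\to[r_t-r_0]\psi$ for $\psi\in H^2\cap\mathcal H(r_0)$.

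Let $f_L(r)=r_j\chi(r/L)$, where $\chi\in C_c^\infty$ equals one on the unit ball. Then $\nabla f_L-e_j$ is bounded uniformly in $L$ and vanishes for $|r|\le L$. Differentiating $f_L(q(s))\psi$ and using \eqref{interp}, we get
\[
\big\|\Delta_j(t)\psi-\big(f_L(q(t))-f_L(q)\big)\psi\big\|\le C\Big|\int_0^t\|1_{|q|\ge L}U(s)\psi\|^{1/2}ds\Big|+o(1).
\]
The right side vanishes if first $\epsi\to0$ and then $L\to\infty$, because the band Wigner measure of $U(s)\psi$ has full mass. In the same limits, $(f_L(q(t))-f_L(q))\psi$ tends to the $j$-th component of $[r_t-r_0]\psi$, by the first part of the theorem.
\end{proof}

\section{A line of crossings and a perfect lens}\label{lens}

We turn to Theorem \ref{T4}. The crystal \eqref{V} has two bands which cross along a straight line. We construct a potential which steers an open set of trajectories from the origin exactly onto this line, where a further force will mix the two bands.

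From now on $A=0$, $r_0=0$, $\Gamma=2\pi\mathbb Z^2$ and $\eta=k_2-\frac12$.

\begin{Lem}\label{crystal}
For small $\lambda>0$ there are a small disc $O$ around $k_*=(\frac14,\frac12)$ and two rank one branches $(E_\pm,P_\pm)$, separated from the rest of the spectrum, with the following properties on $\overline O$.
\begin{enumerate}
\item[(a)] $E_+=E_-$ exactly where $\eta=0$. Moreover $\partial_1E_\pm>0$, $\partial_2E_+>0>\partial_2E_-$ and $|\nabla E_\pm|<1$.
\item[(b)] Smooth unit eigenvectors $\varphi_\pm$ satisfy $\langle\varphi_-,\partial_1\varphi_+\rangle\ne0$.
\item[(c)] If $E_+(k)=e$ is solved as $k_1=-G(\eta,e)$, then $G_e<0$, $G_{\eta\eta}>0$, $G_{\eta e}\ne0$ and $\partial_e(G_{\eta e}/G_{\eta\eta})\ne0$.
\end{enumerate}
\end{Lem}
\begin{proof}
At $\lambda=0$ the eigenvectors are $e_n=e^{in\cdot y}$, normalized, with energies $E_n=\frac12|k+n|^2$. Near $k_*$ the two lowest belong to $n_+=(0,0)$ and $n_-=(0,-1)$. They are separated from the others, and $E_{n_+}-E_{n_-}=\eta$. Let $\Pi(k,\lambda)$ be the corresponding Riesz projection.

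The antiunitary map $f\mapsto\overline{f(-x_1,x_2+\pi)}$ commutes with $\Hp$. It preserves the Bloch waves with $k_2=\frac12$ and has square $-1$ on them. So all eigenvalues on this line are degenerate, a mechanism which goes back to Herring \cite{Her}. The traceless part of $\Hp(k)$ on $\operatorname{Ran}\Pi$ is therefore $\eta M(k,\lambda)$ with $M$ analytic, and $M(k,0)$ has the simple eigenvalues $\pm\frac12$. Diagonalizing $M$ gives branches which are jointly analytic in $(k,\lambda)$. At $\lambda=0$ we have $G=-(2e-(\frac12+\eta)^2)^{1/2}$, $G_{\eta\eta}=2e/k_1^3$ and $G_{\eta e}/G_{\eta\eta}=-(1+2\eta)/4e$. So (a) and (c) follow by continuity.

For (b) the normalization is irrelevant, and we write $\varphi_\pm=e_{n_\pm}+\lambda\varphi_\pm^1+\lambda^2\varphi_\pm^2+\dots$ with $\langle e_{n_\pm},\varphi_\pm\rangle=1$. The coefficients are given by ordinary perturbation theory for $\eta\ne0$, and by continuity for $\eta=0$. The nonzero Fourier coefficients of $V/\lambda$ are $v_{(j,0)}=1$ and $v_{(j,\pm1)}=-ij$, where $j=\pm1$. Hence
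\[
\langle\varphi_-,\partial_1\varphi_+\rangle=\lambda^2\big(\partial_1\langle e_{n_-},\varphi_+^2\rangle+\langle\varphi_-^1,\partial_1\varphi_+^1\rangle\big)+O(\lambda^3).
\]
Only the intermediate states $n=(j,0)$ and $n=(j,-1)$ contribute, and for them $v_{n_--n}v_{n-n_+}$ equals $ij$ and $-ij$ respectively. At $\eta=0$ they have equal energies, so $\langle\varphi_-^1,\partial_1\varphi_+^1\rangle=0$ there. With $g_j=jk_1+\frac12>0$,
\[
\langle e_{n_-},\varphi_+^2\rangle=\frac1\eta\sum_jij\Big(\frac1{g_j-\eta}-\frac1{g_j}\Big)=\sum_j\frac{ij}{g_j(g_j-\eta)} .
\]
At $\eta=0$ its $k_1$-derivative is $-2i\sum_jg_j^{-3}\ne0$. This proves (b) after shrinking $O$.
\end{proof}

\begin{Lem}\label{L}
There are $W_1\in C_c^\infty(\R^2)$ and a nonempty open set $O_0\subset O$ with the following properties. The forward trajectories of $E_++W_1$ from $(0,k)$, $k\in O_0$, keep their momenta in a compact subset of $O$. They leave $\supp W_1$ for good with $\eta=0$. For almost every $k\in O_0$, the point $(0,k)$ on the branch $E_+$ is good on $[0,\infty)$.
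\end{Lem}

The lens has to work exactly for an interval of energies. We obtain it from the Nash--Moser theorem, the linearized problem being a Radon transform. This combination is familiar from the construction of Zoll metrics and Zoll magnetic systems \cite{Gui,ABB}.

We use the theorem in Hamilton's form \cite[Part III, Theorem 1.1.3]{Ham}: if the derivative of a smooth tame map between tame Fr\'echet spaces has a smooth tame family of right inverses, then the map sends every neighbourhood of a point onto a neighbourhood of its image. We also use the standard facts from Parts I and II of \cite{Ham}. Smooth functions on a closed disc form a tame space. Composition, inversion of diffeomorphisms and the solution of ordinary differential equations are smooth tame operations. A continuous tame family of inverses of a smooth tame family of linear maps is smooth tame.

\begin{proof}
Since $\partial_1E_+>0$, we may use $\tau=r_1$ as time and put $y=r_2$. At energy $e$, the pair $(y,\eta)$ then evolves with the Hamiltonian $G(\eta,e-W(\tau,y))$. Let $e_*=E_+(k_*)$, and let $\alpha>0$, $\gamma\ne0$ and $m>0$ be the values of $G_{\eta\eta}$, $G_{\eta e}$ and $-G_e$ at $(0,e_*)$. All potentials below are cut off in $y$ outside the region visited by the trajectories.

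\emph{Step 1: a prism.} For $\tau\le1$ let $W_1=w_0(\tau)$, where $w_0\in C_c^\infty(0,1)$ is small, nonnegative and not identically zero. Here $\eta$ is conserved, and the trajectories from the origin arrive at $\tau=1$ with
\[
y=y_0(\eta,e)=\int_0^1G_\eta(\eta,e-w_0(\tau))\,d\tau,\qquad y'=G_\eta(\eta,e).
\]
Since $G_{\eta\eta}>0$ and $G_{\eta e}/G_{\eta\eta}$ is strictly monotone in $e$, the map $(\eta,e)\mapsto(y,y')$ has nonzero Jacobian at $(0,e_*)$.

\emph{Step 2: a linear lens.} For $\tau\ge1$ let $y_c(\tau)$ be the straight continuation of the trajectory with data $(0,e_*)$. We rescale around it,
\[
y=y_c+\delta Y,\qquad\eta=\delta Z,\qquad e=e_*+\delta\mathsf e,\qquad W_1=\delta^2w(\tau,Y).
\]
Then $(Y,Z)$ evolves with the Hamiltonian
\[
G^\delta=\delta^{-2}\big(G(\delta Z,e_*+\delta\mathsf e-\delta^2w)-G(0,e_*+\delta\mathsf e)-\delta Z\,G_\eta(0,e_*)\big).
\]
The incoming solutions are those with $Y=\delta^{-1}(y_0(\delta Z,e_*+\delta\mathsf e)-y_0(0,e_*))$ at $\tau=1$. Both expressions are smooth in $\delta$ near $0$, and $G^0=\frac12\alpha Z^2+\gamma Z\mathsf e+mw$.

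Take $\delta=0$ and $w=\omega(\tau)Y^2/(2\alpha m)$. Then $Y'=\alpha Z+\gamma\mathsf e$ and $Y''=-\omega Y$. By Step 1, $(Y,Y')$ are linear coordinates on the incoming solutions. So $\mathsf e=J_1Y-J_0Y'$ at $\tau=1$, for some $(J_0,J_1)\ne0$.

Choose $\tau_1$ large and a smooth function $J$ with $J(1)=J_0$ and $J'(1)=J_1$. We require that $J$ be affine near $1$, equal to $\sin\tau$ on an open interval $I\Subset(1,\tau_1)$ of length greater than $\pi$, and equal to $-1/\gamma$ near $[\tau_1,\infty)$. Its other zeros are to be simple, with $J$ affine near them. Then $\omega=-J''/J$ belongs to $C_c^\infty(1,\tau_1)$ and equals one on $I$. The Wronskian $J'Y-JY'$ is constant and hence equals $\mathsf e$. At $\tau_1$ this gives $Y'=\gamma\mathsf e$, that is, $Z=0$.

Thus the problem is solved at $\delta=0$, and $\zeta=(Y(\tau_1),\mathsf e)$ is a coordinate system on the incoming solutions. For $\tau\in I$,
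\begin{equation}\label{rot}
Y(\tau,\zeta)=\Theta_0(\tau)\cdot\zeta,\qquad\Theta_0(\tau)=M_0(\cos\tau,\sin\tau)^T,\qquad\det M_0\ne0 .
\end{equation}

\emph{Step 3: the nonlinear problem.} Choose $\varrho,\vartheta\in C_c^\infty(I)$ with $\sum_j\varrho(\tau+j\pi)=1$ and $\vartheta=1$ on $\supp\varrho$. Put
\[
w=\omega(\tau)Y^2/(2\alpha m)+\vartheta(\tau)f(\tau,Y),
\]
where $f$ is smooth on a large closed disc in the $(\tau,Y)$-plane. Let $D_1$ and $D_2$ be the closed discs $|\zeta|\le1$ and $|\zeta|\le2$. For small $(\delta,f)$, the incoming solutions $(Y,Z)(\tau,\zeta)$ with final data $\zeta\in D_2$ are well defined, and they are smooth tame functions of $(\delta,f)$. Let
\[
\Psi(\delta,f)=Z(\tau_1,\cdot)\in C^\infty(D_1),\qquad\text{so that }\Psi(0,0)=0 .
\]

Let $(\dot Y,\dot Z)$ be the variation caused by a variation $g$ of $f$ at fixed $\zeta$, and let $\partial=\partial/\partial\zeta_1$. Hamilton's equations give
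\[
\frac d{d\tau}\big(\partial Y\,\dot Z-\partial Z\,\dot Y\big)=-\partial\big(m(\tau,\zeta)\,\vartheta(\tau)\,g(\tau,Y(\tau,\zeta))\big),
\]
where $m(\tau,\zeta)$ is $\partial_wG^\delta$ along the solution. The bracket on the left vanishes at $\tau=1$, where both variations are tangent to the incoming curve of fixed energy. At $\tau_1$ it equals $\dot Z$. Hence
\[
D_f\Psi\,g=-\partial\,\mathcal Rg,\qquad
\mathcal Rg(\zeta)=\int m(\tau,\zeta)\,\vartheta(\tau)\,g(\tau,Y(\tau,\zeta))\,d\tau .
\]

Suppose that $\mathcal R$ has a smooth tame family of right inverses on $D_1$. After integration in $\zeta_1$, so has $D_f\Psi$, and hence so has the derivative of $(\delta,f)\mapsto(\delta,\Psi)$. The Nash--Moser theorem then gives arbitrarily small $(\delta,f)$ with $\delta>0$ and $\Psi(\delta,f)=0$. These define $W_1$. We let $O_0$ be the set of initial momenta corresponding to the interior of $D_1$.

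\emph{Step 4: the right inverse.} Extend a given $v\in C^\infty(D_1)$ by a tame linear extension operator to a function supported in $D_2$. Let $\chi$ be a cutoff supported inside $D_2$ and equal to one on $D_1$. We try
\[
g(\tau,Y)=\varrho(\tau)\iint e^{i\sigma(Y-Y(\tau,\zeta'))}\,|\sigma|\,\chi(\zeta')u(\zeta')\,d\zeta'\,d\sigma .
\]
Since $\nabla_\zeta Y\ne0$, integration by parts in $\zeta'$ shows that $g$ is a smooth tame function of $(\delta,f,u)$. Write
\[
Y(\tau,\zeta)-Y(\tau,\zeta')=\Theta\cdot(\zeta-\zeta'),\qquad
\Theta=\int_0^1\nabla_\zeta Y\big(\tau,\zeta'+s(\zeta-\zeta')\big)\,ds .
\]
As $\Theta$ is close to $\Theta_0$, its argument is strictly monotone in $\tau\in I$. The substitution $\xi=\sigma\Theta$ gives
\begin{gather*}
\mathcal Rg(\zeta)=\iint e^{i\xi\cdot(\zeta-\zeta')}\,\mathsf a(\zeta,\zeta',\xi)\,\chi(\zeta')u(\zeta')\,d\zeta'\,d\xi,\\
\mathsf a=\sum_{\tau:\ \Theta\parallel\xi}\frac{\varrho(\tau)\,m(\tau,\zeta)}{|\det(\Theta,\partial_\tau\Theta)|}.
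\end{gather*}
The amplitude $\mathsf a$ is real, even and homogeneous of degree zero in $\xi$, and it is a smooth tame function of $(\delta,f)$. At $(\delta,f)=0$ it is the constant $\mathsf a_0=m/|\det M_0|$, by \eqref{rot} and the choice of $\varrho$.

Let $K$ be the operator with amplitude $\mathsf k=\chi(\zeta)(\mathsf a-\mathsf a_0)\chi(\zeta')$. It suffices to solve
\[
(2\pi)^2\mathsf a_0u+Ku=v\quad\text{on }\R^2 .
\]
Let $|\mathsf k|_s$ be the supremum over $\xi$ of the $C^s$ norm in $(\zeta,\zeta')$. Expanding $\mathsf k$ in a Fourier series in these four variables gives $\|K\|_{L^2\to L^2}\le C|\mathsf k|_5$. So for small $(\delta,f)$ there is a unique solution $u\in L^2$, and it is supported in $D_2$.

Conjugating $K$ by a translation translates $\mathsf k$ in both variables. Hence $u$ is smooth, and differentiation of the equation gives
\[
\|u\|_{H^s}\le C_s\Big(\|v\|_{H^s}+\sum_{j=1}^s|\mathsf k|_{5+j}\|u\|_{H^{s-j}}\Big).
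\]
By interpolation and Young's inequality, $\|u\|_{H^s}\le C_s'(\|v\|_{H^s}+|\mathsf k|_{5+s}\|v\|_{L^2})$. Thus $u$ is a tame function of $(\delta,f,v)$. It is continuous by the resolvent identity, and therefore smooth tame.

\emph{Step 5: almost every trajectory is good.} For $\tau\le1$ we have $\eta\ne0$ for almost every $k$, and for $\tau\ge\tau_1$ the potential vanishes. Let $1<\tau<\tau_1$. Along a trajectory, at almost every $\tau$ with $Z=0$ we also have $Z'=0$, that is, $\partial_Yw=0$. If $\omega(\tau)\ne0$, then $\partial_Y^2w\ne0$ and $\nabla_\zeta Y\ne0$, so this happens only for a null set of $\zeta$. At almost every $\tau$ with $\omega(\tau)=0$ we have $\omega'(\tau)=0$, and hence $\nabla W_1=0$. Fubini's theorem completes the proof.
\end{proof}

\section{Failure of the semiclassical limit}\label{fail}

We first fix the data. Let $\supp W_1\subset[-L,L]^2$ and $k^0\in O_0$. By Lemma \ref{crystal}(a) there is $t_1$ such that the trajectory from $(0,k^0)$ is at a point $z^1=(r^1,k^1)$ with $r^1_1,r^1_2>L+1$ at time $t_1$. Let $K_\rho$ be the closed ball of radius $\rho$ around $z^1$ in $\R^4$. Choose $\rho_0<1$ with $K_{\rho_0}\subset\R^2\times O$, put $s_0=\rho_0/10$, and choose $\rho<s_0$ with $4\rho<s_0\inf_O\partial_1E_\pm$.

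Let $w_2\in C_c^\infty(\R)$ vanish for $r_1\le r_1^1+2\rho$, with $|w_2'|\le1$ and with $w_2'\ne0$ on $(r_1^1+2\rho,r_1^1+3\rho)$. We set
\[
W=W_1+w_2(r_1)\chi_2(r_2),\qquad\psi(k)=u_0(k)\varphi_+(k),\qquad\psi_1=U(t_1)\psi .
\]
Here $\chi_2\in C_c^\infty$ equals one for $|r_2-r^1_2|\le1$. The function $u_0\in C_c^\infty(O_0)$ is supported so close to $k^0$ that its trajectories are in $K_\rho$ at time $t_1$, and it is normalized by $\|\psi\|=1$. Then $\psi\in\mathcal S(\R^2)$. Up to time $t_1$ the trajectories do not meet $w_2$, so Theorem \ref{T3} applies on $[0,t_1]$.

Let $\chi\in C_c^\infty(O)$ equal one near the momenta of all these trajectories and near those in $K_{\rho_0}$. Let $\Pi=P_++P_-$, and let $1_M$ be the projection onto $|\eta|\le M\epsi$.

The first lemma says that $\psi_1$ lies on the crossing line up to an error of order $\epsi$. Concentration at crossings is commonly described by two-scale Wigner measures \cite{FG,DFJ,CFM}; we work directly with the variable $\eta/\epsi$.

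\begin{Lem}\label{tight}
There is $M$ such that $\liminf_{\epsi\to0}\|1_M\psi_1\|>0$.
\end{Lem}
\begin{proof}
Let $\phi=\chi\varphi_+$ and $u(t,k)=\langle\phi(k),(U(t)\psi)(k)\rangle$, regarded as an element of $L^2(\R^2_k)$. Let $\tilde E\in C_b^\infty$ be a real function which agrees with $E_+$ on $\supp\chi$. Commuting $\phi$ with $W(q)$ gives
\[
i\epsi\,\partial_tu=(\tilde E+W(q))u-i\epsi\,\nabla W(q)\cdot\langle\nabla\phi,U(t)\psi\rangle+O(\epsi^2).
\]
By Theorem \ref{T3}, $U(t)\psi=\phi\,u(t)+o(1)$ and $(\nabla\chi)u(t)\to0$ for every $t\in[0,t_1]$. Let $h^\epsi$ be the Weyl quantization of the real scalar symbol
\[
\tilde E+W-i\epsi\chi^2\,\nabla W\cdot\langle\nabla\varphi_+,\varphi_+\rangle .
\]
Duhamel's formula and dominated convergence give $\psi_1=\phi\,\tilde u+o(1)$, where $\tilde u=e^{-it_1h^\epsi/\epsi}u_0$.

By the scalar Egorov theorem \cite{Rob}, $\|(\arctan\eta)\tilde u\|=\|\Op(b)u_0\|+O(\epsi)$, where $b\in C_b^\infty$ is $\arctan\eta$ composed with the time $t_1$ flow of $\tilde E+W$. By Lemma \ref{L}, $b(0,k)=0$ on $\supp u_0$. Since $u_0$ is smooth, $\Op(b)u_0=b(0,\cdot)u_0+O(\epsi)=O(\epsi)$. Chebyshev's inequality now gives $\limsup\|(1-1_M)\psi_1\|\le C/M$.
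\end{proof}

Let $U'$ be the evolution with $W$ replaced by $w_2(r_1)$. It conserves $\eta$. We say that a bounded family $\phi^\epsi$ \emph{lives in} $K_{\rho'}$ if $\phi^\epsi-\Op(a\Pi)\phi^\epsi\to0$ for every $a\in C_c^\infty(\R^2\times O)$ equal to one near $K_{\rho'}$. Equivalently, all its band Wigner measures have full mass and are carried by the two branches over $K_{\rho'}$.

\begin{Lem}\label{local}
Let $\phi^\epsi$ live in $K_{\rho'}$ and let $\rho'+2|s|<\rho_0$. Then $U(s)\phi^\epsi$ and $U'(s)\phi^\epsi$ live in $K_{\rho'+2|s|}$, and their difference tends to zero.
\end{Lem}
\begin{proof}
Let $s>0$. Apply Lemma \ref{alg} with the same function $a_s(r,k)$ on both branches. The coupling terms add up to $-a_s\nabla W\cdot\nabla\Pi$. This is off-diagonal with respect to $\Pi$. Since the pair of branches is separated from the rest of the spectrum, it has the form $i[H_0,b_s]$ with $b_s$ admissible. So by \eqref{negl}, with $\mu_s^\pm$ the measures on the two branches,
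\[
\frac d{ds}\int a_s\,d(\mu_s^++\mu_s^-)=\sum_\pm\int\big(\partial_sa_s+\{E_\pm+W,a_s\}\big)\,d\mu_s^\pm .
\]
Take $a_s=\theta(|z-z^1|-2s)$, where $\theta$ decreases from one to zero just to the right of $\rho'$. Both Hamiltonian vector fields have length less than $2$ in $K_{\rho_0}$, so the right side is nonnegative. This proves the first claim, for $U$ and likewise for $U'$.

For the second claim, replace $\phi^\epsi$ by $\chi\Pi\phi^\epsi$, which is bounded in $H^2$. Let $g(r)$ be supported in $|r-r^1|<\rho_0$, where the two potentials agree, and equal to one near $|r-r^1|\le\rho'+2s$. The $s'$-derivative of $U(-s')g(q)U'(s')\phi^\epsi$ is $U(-s')(\nabla g(q)\cdot p+O(\epsi))U'(s')\phi^\epsi$. It tends to zero for $0\le s'\le s$ by \eqref{interp} and the first claim.
\end{proof}

Let $v=\chi\,\Pi p_2\Pi$. Let $g(r_1)$ be a cutoff which is supported in $|r_1-r^1_1|<2\rho$ and equals one near $|r_1-r_1^1|\le\rho$. For $0\le s\le s_0$ put
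\[
\phi_s=\int_0^sU'(-s')\,v\,U'(s')\psi_1\,ds',\qquad\Xi_s=g(q_1)\,\chi P_-\phi_s .
\]
The vector $\Xi_s$ measures the part of the displacement in the second coordinate which is off-diagonal in the band index.

\begin{Lem}\label{lower}
$\liminf_{\epsi\to0}\int_0^{s_0}\|\Xi_s\|^2\,ds>0$.
\end{Lem}
\begin{proof}
All operators in the definition of $\Xi_s$ act fibrewise in $\eta$. On the fibre $\eta=\epsi\xi$, $|\xi|\le M$, we use the calculus of Section \ref{dist} in the variables $(r_1,k_1)$ only. The estimates are uniform in $\xi$. With all symbols evaluated at $\eta=0$, the generator of $U'$ has the symbol
\[
H_0'+\epsi\xi\,p_2+O(\epsi^2),\qquad H_0'=\Hp(k_1,\tfrac12)+w_2(r_1).
\]
On this line $E_+=E_-$ is an isolated double eigenvalue. Where $\chi=1$ we have
\[
v=\partial_2E_+\,P_++\partial_2E_-\,P_- ,
\]
because $P_-p_2P_+=(E_+-E_-)P_-\partial_2P_+=0$.

Let $\Phi_1^s$ be the flow of $h'=E_+(k_1,\frac12)+w_2(r_1)$. Let $b=\Pi b\Pi$ be a compactly supported symbol. By \eqref{comm}, the Heisenberg derivative of $\Op(b)$ has the principal symbol
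\[
\Pi\{h',b\}\Pi+i\xi[v,b]
\]
plus terms which are off-diagonal with respect to $\Pi$. The latter are commutators with $H_0'$ and are removed by \eqref{negl}. Along a trajectory of $\Phi_1^s$, define the unitary map $S_s:\operatorname{Ran}\Pi(k_1)\to\operatorname{Ran}\Pi(k_1(s))$ by
\begin{equation}\label{S}
\Pi\,\frac d{ds}S_s=-i\xi\,vS_s,\qquad S_0=\Pi .
\end{equation}
Duhamel's formula then gives
\[
U'(-s)\Op(b)U'(s)=\Op\big(S_s^*(b\circ\Phi_1^s)S_s\big)+O(\epsi),
\]
as long as the trajectories involved stay where $\chi=1$.

Let $K'_{\rho'}$ be the projection of $K_{\rho'}$ to the $(r_1,k_1)$-plane. We take for $b$ the symbol $v$ times a cutoff which is supported in $K'_{\rho+3s_0}$ and equals one near $K'_{\rho+2s_0}$. By Lemma \ref{local} this cutoff changes $\phi_s$ only by $o(1)$. Since $\psi_1$ lives in $K_\rho$ and on the branch $E_+$, we obtain $1_M\Xi_s=\Op(n_s)1_M\psi_1+o(1)$, where near $K'_\rho$
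\[
n_s=P_-\Big(\int_0^sS_{s'}^*\,v\,S_{s'}\,ds'\Big)P_+ .
\]
As $P_+$ has rank one, $\int_0^{s_0}n_s^*n_s\,ds=\mathcal N(r_1,k_1,\xi)P_+$ with a smooth function $\mathcal N\ge0$.

We claim that $\mathcal N>0$ on $K'_\rho\times[-M,M]$. Otherwise, along some trajectory, $S_s^*vS_s$ commutes with $P_+$ for all $s\le s_0$. The eigenvalues of $v$ are distinct, so by continuity $S_s\varphi_+=c(s)\varphi_+(k_1(s))$ with $|c(s)|=1$. The $\varphi_-$-component of \eqref{S} then reads
\[
c(s)\,\dot k_1\,\langle\varphi_-,\partial_1\varphi_+\rangle=0 .
\]
By Lemma \ref{crystal}(b), $\dot k_1=-w_2'(r_1)$ vanishes for $s\le s_0$. But by the choice of $\rho$, the trajectory crosses the interval on which $w_2'\ne0$ before time $s_0$. This proves the claim.

By compactness $\mathcal N\ge2c_0>0$ near $K'_\rho\times[-M,M]$. Writing $\mathcal N-c_0$ there as a square and using \eqref{prod}, we get
\[
\int_0^{s_0}\|\Xi_s\|^2\,ds\ge c_0\|1_M\psi_1\|^2-o(1).
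\]
Lemma \ref{tight} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $s\in[0,s_0]$ and let $\psi'=\chi P_-\,g(q_1)\Xi_s$, so that $\langle\psi',\phi_s\rangle=\|\Xi_s\|^2$. By Lemma \ref{local}, $\psi'$ lives in $K_{\rho+4s_0}$. Its band Wigner measures are carried by the branch $E_-$ and by $\{r_1\le r_1^1+2\rho\}$.

Backwards in time, the trajectories of $E_-$ from this set move towards smaller $r_1$ and larger $r_2$. The force vanishes along them, so they are good on $[-t_1,0]$, and they stay in $\{r_2>L\}$. By Theorem \ref{T3}, applied along subsequences, the mass of $U(-t_1)\psi'$ is asymptotically located in $\{q_2\ge L\}$. A fixed vector is concentrated at $q=0$. Hence
\begin{equation}\label{weak}
U(-t_1)\psi'\to0\quad\text{weakly.}
\end{equation}

On the other hand, by \eqref{heis},
\[
\langle U(-t_1)\psi',q_2(t_1+s)\psi\rangle=\langle\psi',q_2\psi_1\rangle+\int_0^s\langle U(s')\psi',p_2U(s')\psi_1\rangle\,ds' .
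\]
The first term on the right tends to zero, since $q_2\psi_1$ is bounded and $\psi'$ and $\psi_1$ are carried by different branches. In the integral both vectors are bounded in $H^1$ and live in $K_{\rho+6s_0}$. So we may replace $p_2$ by $v$ and then, by Lemma \ref{local}, $U$ by $U'$. This gives
\[
\langle U(-t_1)\psi',q_2(t_1+s)\psi\rangle=\|\Xi_s\|^2+o(1).
\]
If $q_2(t_1+s)\psi$ converges in norm, the left side tends to zero by \eqref{weak}, and so $\Xi_s\to0$. By Lemma \ref{lower} and dominated convergence, this cannot happen for almost every $s\in[0,s_0]$.
\end{proof}

\section{Remaining questions}\label{out}

Theorems \ref{T1}--\ref{T3} give no rate of convergence. For isolated bands the error is of order $\epsi$ \cite{PST}, while a single transversal crossing already produces transition amplitudes of order $\sqrt\epsi$ \cite{WW,FLR}. We have not tried to quantify the general case.

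Goodness is a sufficient condition for the semiclassical limit, and we do not claim that it is necessary. The potential in Theorem \ref{T4} is smooth but not analytic. We do not know whether $q(t)$ converges strongly for every $r_0$ when $W$ is real analytic.

\end{document}
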